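\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nh}{\widehat{\mathfrak n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Or}{\mathcal O}
\newcommand{\T}{\otimes}
\newcommand{\go}{\rightsquigarrow}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Bosonic formulas for principal subspaces]
{A short proof of the bosonic formulas for principal
$\widehat{\mathfrak{sl}_3}$ subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Feigin, Jimbo, Miwa and Mukhin found bosonic character formulas for two
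families of modules over the nilpotent current algebra of $\mathfrak{sl}_3$,
depending on two levels $k_1\le k_2$. We give an elementary proof of these formulas
in the whole range of parameters. The homomorphisms needed in the proof are explicit
free fermion operators, and the recursion for the bosonic series comes from a cyclic
shift of variables. No fermionic character formula is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak n\subset\mathfrak{sl}_3$ consist of the strictly lower triangular
matrices. The Lie algebra $\nh=\mathfrak n\T\C[t,t^{-1}]$ has the basis
$$
a_n=e_{21}\T t^n,\qquad b_n=e_{32}\T t^n,\qquad c_n=e_{31}\T t^n\qquad(n\in\Z),
$$
in which the only non-zero brackets are $[b_m,a_n]=c_{m+n}$. We write
$a(z)=\sum a_nz^{-n-1}$, and similarly $b(z)$, $c(z)$. It is convenient to arrange
the commuting elements $a_n,c_n$ in one sequence:
$$
g_{1-2n}=a_n,\qquad g_{2-2n}=c_n .
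$$

Fix integers $0\le k_1\le k_2$. For $\ve\in\Z$ and $l,L,m\in\Z_{\ge0}$, let
$M^\ve_{l,L,m}$ be the $\nh$-module with one generator $v$ and the defining relations
\begin{gather}
g_jv=0\ \ (j<\ve),\qquad g_\ve^{l+1}v=0,\qquad
g_\ve^\alpha g_{\ve+1}^\beta v=0\ \ (\alpha+\beta=L+1),\label{Mg}\\
b_nv=0\ \ (n>0),\qquad b_0^{m+1}v=0,\label{Mb}\\
a(z)^{k_1+1}=0,\qquad b(z)^{k_2+1}=0.\label{Mk}
\end{gather}
The two families of \cite{FFJMM} are
$$
V^{k_1,k_2}_{l_1,l_2,l_3}=M^1_{l_1,l_3,l_2},\qquad
U^{k_1,k_2}_{l_1,l_2,l_3}=M^0_{l_3,l_1,l_2}.
$$
They include the principal subspaces \cite{FS} of all integrable highest weight
$\widehat{\mathfrak{sl}_3}$-modules. To a label $(\ve;l,L,m)$ we attach the integers
$$
p=\begin{cases}L-l&(\ve\text{ odd}),\\ k_1-L+l&(\ve\text{ even}),\end{cases}
\qquad r=m-p .
$$
We call the label {\it admissible} if
$$
0\le l\le L\le k_1,\qquad m\ge0,\qquad -1\le r\le k_2-k_1 .
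$$

The character formula is a sum over two affine Weyl groups. For
$x=(x_1,\dots,x_N)$, $N=2,3$, let $\Or(x)$ be the set of tuples $X=(X_1,\dots,X_N)$
obtained by permuting the entries of
$$
\xi=(q^{d_1}x_1,\dots,q^{d_N}x_N),\qquad d_i\in\Z,\quad d_1+\dots+d_N=0 .
$$
We define $X_j$ for all $j\in\Z$ by $X_{j+N}=qX_j$. With
$(y)_n=\prod_{i=0}^{n-1}(1-q^iy)$, set
\begin{gather}
\theta(X;x)=\prod_{i=1}^Nx_i^{d_i}q^{d_i^2/2},\qquad
\kappa(X;x)=(q)_\infty\,
\frac{\prod_{i=2}^N\prod_{j>i}(1-X_j/x_i)}{\prod_{i=1}^N\prod_{j>i}(1-X_j/X_i)},
\label{kappa}\\
\omega^k_{\mu_2,\dots,\mu_N}(X;x)=\theta(X;x)^k\,\kappa(X;x)
\prod_{i=2}^N(x_i/X_i)^{\mu_i}.\notag
\end{gather}
Put $z_1=x_2/x_1$, $z_2=x_3/x_2$ and
\begin{equation}\label{B}
B^\ve_{l,L,m}(z_1,z_2)=\sum_{Y\in\Or(x_2,x_3)}\omega^{k_2}_m(Y;x_2,x_3)
\sum_{X\in\Or(x_1,Y_\ve,Y_{\ve+1})}\omega^{k_1}_{l,L}(X;x_1,Y_\ve,Y_{\ve+1}),
\end{equation}
where every term is expanded in increasing powers of $z_1,z_2$. We prove that
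\begin{equation}\label{main}
\ch M^\ve_{l,L,m}=B^\ve_{l,L,m}\qquad\text{for all admissible labels.}
\end{equation}
This is the main theorem of \cite{FFJMM} (Theorem 6.4 there; see Remark \ref{dict}
for the comparison of notation). For $k_1=k_2=k$ one of the summations can be
carried out. For the principal subspace $V^k$ of the vacuum module the result is
\begin{equation}\label{VK}
\ch V^k=\sum_{d_1,d_2\ge0}z_1^{kd_1}z_2^{kd_2}q^{k(d_1^2+d_2^2-d_1d_2)}
J_{d_1,d_2}(q^{2d_1-d_2}z_1,q^{2d_2-d_1}z_2)
\end{equation}
(\cite{FFJMM}, Corollary 7.8), where
\begin{multline*}
J_{d_1,d_2}(z_1,z_2)=\frac1{(qz_1)_\infty(qz_2)_\infty(qz_1z_2)_\infty}\\
\times\frac{(qz_1^{-1}z_2^{-1})_{d_1+d_2}}
{(q)_{d_1}(q)_{d_2}(qz_1^{-1})_{d_1}(qz_2^{-1})_{d_2}
(qz_1^{-1}z_2^{-1})_{d_1}(qz_1^{-1}z_2^{-1})_{d_2}} .
\end{multline*}

Other proofs are available for equal levels. In \cite{FJM}, formula \eqref{VK} is
extended to $\mathfrak{sl}_{n+1}$ by means of Whittaker vectors for quantum groups.
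In \cite{W}, principal subspaces of arbitrary highest weight are treated by an $A_2$
Bailey tree. Both works start from a fermionic formula for the character
(\cite{FS}, \cite{G}, \cite{AKS}). For the general statement \eqref{main} we know of
no proof besides the original one.

We keep the outline of \cite{FFJMM}. The defining relations bound the characters
from above, a tensor product realization bounds them from below, and a uniqueness
argument closes the gap. The recursion and the cyclic vectors in the tensor products
also come from that paper. The proof becomes short for three reasons.
\begin{itemize}
\item[(i)] The lower bound requires surjections between the tensor product
realizations. In \cite{FFJMM} they are obtained by first proving \ presentations for
a subfamily, through the Gordon filtration, a degeneration of vertex operators and a
fermionic formula. We write the surjections down. Those which change one tensor
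factor are fermion modes; this is the familiar use of coefficients of intertwining
operators (see \cite{G}, \cite{CLM}, \cite{P}). The only one which changes two
factors is the operator $\sum\psi_h\T\psi_h^*$ known from the KP hierarchy.
\item[(ii)] In \cite{FFJMM} the inner sum in \eqref{B} is given by a table with six
cases, and its properties are checked case by case. The product \eqref{kappa} appears
in \cite{FJLMM2}, where it is deduced from the recursively defined coefficients of
\cite{FJLMM1} (see also \cite{FL}, \cite{M}). We take it as the definition. All that
we need then follows from one cyclic shift and two transpositions of variables.
\item[(iii)] The case $k_1=k_2$, for which \cite{FFJMM} solves a second recursion,
follows from \eqref{main} by Rogers' ${}_6\phi_5$ sum.
\end{itemize}
The proof of \eqref{main} uses nothing from these papers, and assumes only the
definition of the semi-infinite wedge space. We do not discuss the interpretation of
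the formulas by Whittaker vectors.

The plan is the following. Section 2 contains three identities for the functions
$\omega$. In Section 3 we state the recursion and prove the upper bound. The lower
bound is proved in Section 4, and uniqueness in Section 5. Formula \eqref{main} is
obtained in Section 6 (Theorem \ref{boson}). Section 7 treats equal levels.

Characters are formed with the weights $q^{-n}z_1$, $q^{-n}z_2$, $q^{-n}z_1z_2$ for
$a_n$, $b_n$, $c_n$, and with the weight $1$ for the cyclic vector. The weight of
$g_j$ is denoted by $\gamma_j$. All series belong to the ring
$\mathcal R=\Z((q))[[z_1,z_2]][z_1^{-1},z_2^{-1}]$, and inequalities between them are
meant coefficientwise.

\section{Contributions of extremal vectors}

Here we regard $\omega$ as a meromorphic function of $x$ and $q$, $0<|q|<1$. The
parameters $k,\mu_i$ are arbitrary integers.

If $d_i<0$ for some $i\ge2$, then $X_j=x_i$ for some $j>N$, and $\kappa=0$.
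Otherwise we substitute $\prod_{j>N}(1-X_j/y)=\prod_{s=1}^N(q\xi_s/y)_\infty$ into
\eqref{kappa} and find
\begin{equation}\label{fin}
\kappa(X;x)=
\frac{\prod_{2\le i<j\le N}(1-X_j/x_i)}{\prod_{1\le i<j\le N}(1-X_j/X_i)}\
\prod_{i=2}^N\frac1{(q\xi_i/\xi_1)_\infty\prod_{s=1}^N(q\xi_s/\xi_i)_{d_i}} .
\end{equation}
The numerator is $1$ for $N=2$ and $1-X_3/x_2$ for $N=3$.

\begin{lem}\label{three}
{\rm(i)} Set $x'=(x_1,x_3,\dots,x_N,qx_2)$ and $X'_j=X_{j+1}$. Then $X\mapsto X'$ is
a bijection $\Or(x)\to\Or(x')$, and
$$
\bigl(\omega^k_{\mu_2,\mu_3,\dots,\mu_N}-\omega^k_{\mu_2-1,\mu_3,\dots,\mu_N}\bigr)(X;x)
=(x_2/x_1)^{\mu_2}\,\omega^k_{\mu_3-\mu_2,\dots,\mu_N-\mu_2,k-\mu_2}(X';x').
$$

{\rm(ii)} If $\mu_2=-1$, then $\omega^k_{\mu_2,\dots,\mu_N}(X;x)$ changes sign when
$X_1$ and $X_2$ are interchanged.

{\rm(iii)} For $N=3$ and fixed $X$, the expression
$x_3^{l-L}(\omega^k_{l,L}-\omega^k_{l,L-1})(X;x)$ does not change when $x_2$ and
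$x_3$ are interchanged.
\end{lem}

\begin{proof}
(i) A tuple lies in $\Or(x)$ if and only if it agrees with $x$ up to order and powers
of $q$, and has the same product of entries. This gives the bijection.

The left hand side of the identity is $(1-X_2/x_2)\,\omega^k_{\mu_2,\dots,\mu_N}(X;x)$.
Under $(X;x)\mapsto(X';x')$ the denominator in \eqref{kappa} is unchanged, and in the
numerator $\prod_{j>2}(1-X_j/x_2)$ is replaced by $\prod_{j>1}(1-X_j/x_2)$. If we
write $x_i=q^{\eta_i}$, $X_i=q^{\zeta_i}$, then
$\theta=q^{\sum(\zeta_i^2-\eta_i^2)/2}$. Hence
$$
\kappa(X';x')=(1-X_2/x_2)\,\kappa(X;x),\qquad \theta(X';x')=(X_1/x_2)\,\theta(X;x).
$$
Since $\prod_{i\ge2}x'_i/X'_i=X_2/x_1$, the remaining factor of $\omega(X';x')$ is
$$
(x_1/X_2)^{\mu_2}(x_2/X_1)^k\prod_{i\ge3}(x_i/X_i)^{\mu_i}.
$$
Multiplying these factors we get the identity.

(ii) By \eqref{fin}, the only part of $\omega$ which is not symmetric in $X_1,X_2$ is
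$X_2/(1-X_2/X_1)=X_1X_2/(X_1-X_2)$.

(iii) The difference equals $(1-X_3/x_3)\,\omega^k_{l,L}$. Therefore $x_2,x_3$ enter
our expression only through the symmetric function
$\theta^k(x_2x_3)^l\prod_{j>2}(1-X_j/x_2)(1-X_j/x_3)$.
\end{proof}

\section{The recursion and the upper bound}

\subsection{The recursion}
By a {\it family} we mean a collection of series $F^\ve_{l,L,m}\in\mathcal R$,
indexed by the admissible labels, such that
\begin{equation}\label{per}
F^{\ve+2}_{l,L,m}(z_1,z_2)=F^\ve_{l,L,m}(qz_1,z_2).
\end{equation}
We put $F^\ve_{l,L,m}=0$ if $l=-1$ or $m=-1$. Consider the relations
\begin{align}
F^\ve_{l,L,m}&=F^\ve_{l-1,L,m}+\gamma_\ve^l\,
F^{\ve+1}_{L-l,\,k_1-l,\,m-(-1)^\ve l},\tag{R1}\label{R1}\\
F^\ve_{l,L,m}&=F^\ve_{l,L,m-1}+z_2^m\,F^{\ve-1}_{l,L,k_2-m}(z_1,qz_2),
\tag{R2}\label{R2}\\
F^\ve_{l,L,m}&=F^\ve_{l,L-1,m}.\tag{R3}\label{R3}
\end{align}

\begin{dfn}\label{sol}
A family is a {\it solution} if, for every admissible label, it satisfies
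\begin{itemize}
\item \eqref{R1} whenever (a) $l=0$, or (b) $\ve$ is odd and $m=r=0$, or (c) $\ve$ is
even and $r=-1$;
\item \eqref{R2} whenever $r\ge0$;
\item \eqref{R3} whenever $\ve$ is odd and $r=-1$.
\end{itemize}
It is a {\it subsolution} (resp.\ {\it supersolution}) if the same holds with $\le$
(resp.\ $\ge$) in place of $=$.
\end{dfn}

The labels on the right have the following values of $r$: in \eqref{R1}, $r+(-1)^\ve$
and $r$; in \eqref{R2}, $r-1$ and $k_2-k_1-r$; in \eqref{R3}, $0$. Thus, in the cases
listed, each of these labels is either admissible or satisfies
\begin{equation}\label{null}
l=-1,\qquad\text{or}\qquad 0\le l\le L\le k_1,\ \ m=-1,\ \ p=0 .
\end{equation}

\subsection{The upper bound}
Set $\chi^\ve_{l,L,m}=\ch M^\ve_{l,L,m}$. These series lie in $\mathcal R$ by the PBW
theorem, and the automorphism $g_j\mapsto g_{j+2}$, $b_n\mapsto b_n$ gives \eqref{per}.

\begin{prop}\label{upper}
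The family $\chi$ is a subsolution.
\end{prop}

\begin{proof}
The first terms on the right of \eqref{R1} and \eqref{R2} are the characters of the
quotients of $M^\ve_{l,L,m}$ by the submodules generated by $g_\ve^lv$ and $b_0^mv$.
So in these two cases we only have to find enough relations for these vectors.

\eqref{R1}. Let $w=g_\ve^lv$. By \eqref{Mg}, $g_jw=0$ for $j\le\ve$ and
$g_{\ve+1}^{L-l+1}w=0$. Commuting $a(z)^{k_1+1}=0$ repeatedly with $b_0$, we see that
all monomials of degree $k_1+1$ in $a(z),c(z)$ vanish. Hence
$$
(g_\ve+g_{\ve+2}z+\cdots)^{l+\beta}(g_{\ve+1}+g_{\ve+3}z+\cdots)^\alpha v=0
\qquad(\alpha+\beta=k_1-l+1).
$$
As $g_\ve^{l+1}v=0$, the coefficient of $z^\beta$ gives
$g_{\ve+1}^\alpha g_{\ve+2}^\beta w=0$. For $n>0$ the bracket $[b_n,g_\ve]$ is either
$0$ or $g_j$ with $j<\ve$, so $b_nw=0$. If $\ve$ is odd, then $b_0^{m+l+1}w=0$ because
$(\ad b_0)^{l+1}g_\ve^l=0$. If $\ve$ is even, then $g_\ve=c_n$ with $a_nv=0$, and
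$l\le p\le m+1$. Applying $a_n^l$ to $b_0^{m+1}v=0$ we get $b_0^{m-l+1}w=0$.

\eqref{R2}. Let $w=b_0^mv$. Then $b_nw=0$ for $n\ge0$, and the coefficient of
$z^{k_2-m+1}$ in $(b_0+b_{-1}z+\cdots)^{k_2+1}v=0$ gives $b_{-1}^{k_2-m+1}w=0$.

Write $a_n^*=c_n$, $c_n^*=a_n$, and let $s$ be a formal variable. Relations \eqref{Mg}
remain true if each $g_j$ is replaced by a linear combination $h_j$ of the $g_i$,
$i\le j$. Take $h_j=a_n$ if $g_j=a_n$, and $h_j=a_n-sc_n$ if $g_j=c_n$. Then
$e^{sb_0}h_je^{-sb_0}$ equals $a_n+sc_n$ or $a_n$, respectively, so that its leading
coefficient in $s$ is $g_j^*$. Also $e^{sb_0}v=s^mw/m!+(\text{lower terms})$. Applying
$e^{sb_0}$ to the relations and taking the top coefficients, we find that $w$
satisfies \eqref{Mg} with $g_j^*$ in place of $g_j$.

The automorphism $a_n\mapsto a_n$, $b_n\mapsto b_{n-1}$, $c_n\mapsto c_{n-1}$ preserves
\eqref{Mk} and sends $g_{j-1}$ to $g_j^*$. After the twist by this automorphism, $w$
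satisfies the relations of $M^{\ve-1}_{l,L,k_2-m}$. The twist accounts for the
substitution $z_2\mapsto qz_2$.

\eqref{R3}. Here $g_\ve=a_n$, $g_{\ve+1}=c_n$ and $L=l+m+1$. For $j\le m$ we have
$a_n^Lb_0^jv=0$, since $(\ad a_n)^{j+1}b_0^j=0$. Therefore
$(a_n+sc_n)^Lv=e^{sb_0}a_n^Le^{-sb_0}v=0$, and $M^\ve_{l,L,m}=M^\ve_{l,L-1,m}$.
\end{proof}

\section{Free fermions and the lower bound}

\subsection{The wedge space}
Let $u_1,u_2,u_3$ be the standard basis of $\C^3$. The space
$H=\C^3\T\C[t,t^{-1}]$ has a basis formed by the vectors $u_1t^n$ and $f_j=g_ju_1$.
Explicitly, $f_{1-2n}=u_2t^n$ and $f_{2-2n}=u_3t^n$. Let $\F$ be the semi-infinite
wedge space of $H$ (see \cite{KR}) which contains the monomials
$$
w_j=\bigwedge_{n\ge0}u_1t^n\ \wedge\ \bigwedge_{i<j}f_i\qquad(j\in\Z).
$$
Signs of monomials play no role below, and we omit them. For a basis vector $h$, let
$\psi_h$ and $\psi_h^*$ be the operators inserting and removing $h$. The element
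$e_{ij}\T t^n\in\nh$ acts on $\F$ by $\sum_s\psi_{u_it^{s+n}}\psi^*_{u_jt^s}$. Since
the operators $\psi_h$ anticommute, $a(z)^2=b(z)^2=0$ on $\F$.

Let $\bar\F$ be the same space with the same action of $b_n$, and with $a_n,c_n$
acting by zero. We write $\bar w_j$ for $w_j$ regarded as a vector of $\bar\F$.

The matrices
$$
T_0=\operatorname{diag}(t,t,t),\qquad T_1=\operatorname{diag}(1,t,t),\qquad
T_2=\operatorname{diag}(1,1,t)
$$
permute the basis of $H$ and act on $\F$ so that $T_i\psi_hT_i^{-1}=\psi_{T_ih}$ and
$T_i\psi^*_hT_i^{-1}=\psi^*_{T_ih}$. The operator $T_0$ is an automorphism of the
$\nh$-module $\F$, and $T_1$ is an automorphism of $\bar\F$. Looking at the occupied
basis vectors, we read off
\begin{gather}
g_iw_j=0\ \ (i<j),\qquad g_jw_j=T_0w_{j+3},\qquad
g_j^2w_j=g_jg_{j+1}w_j=g_{j+1}^2w_j=0,\label{Fg}\\
b_nw_j=0\ \ (n>0),\qquad b_0^2w_j=0,\qquad b_0w_j=0\ \ (j\text{ odd}),\label{Fb}\\
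T_1w_j=w_{j-2},\qquad T_2w_j=w_{j-1}\ \ (j\text{ odd}),\qquad
T_2b_0w_j=w_{j-1}\ \ (j\text{ even}).\label{FT}
\end{gather}

If $w$ is a tensor product of monomials from $\F$ and $\bar\F$, we denote by $\ch(w)$
the character of $U(\nh)w$. Conjugation by $T_1$ raises by one the indices of
$a_n,c_n$, and conjugation by $T_2$ raises those of $b_n,c_n$. Letting $T_i$ act on
all tensor factors, we obtain
\begin{equation}\label{shift}
\ch(w)(z_1,z_2)=\ch(T_1w)(qz_1,z_2)=\ch(T_2w)(z_1,qz_2).
\end{equation}

Write $w\go w'$ if some endomorphism of the ambient $\nh$-module sends $w$ to $w'$.
This relation is preserved when both sides are tensored with the same vector. If
$w\go w'$, and $y\in U(\nh)$ is a monomial of weight $\gamma$ with $yw'=0$, then the
kernel of the surjection $U(\nh)w\to U(\nh)w'$ contains $yw$. Hence
\begin{equation}\label{low}
\ch(w)\ge\ch(w')+\gamma\,\ch(yw).
\end{equation}

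\begin{lem}\label{maps}
For all $j$ we have $w_j\go w_{j+2}$ and $w_j\T w_{j+3}\go w_{j+1}\T w_{j+2}$. For
even $j$ we have $w_j\go w_{j+1}$ and $\bar w_j\go\bar w_{j+1}$.
\end{lem}

\begin{proof}
Since $\mathfrak nu_3=0$ and $\mathfrak n\C^3\subset\C u_2\oplus\C u_3$, the operators
$\psi_{f_j}$ ($j$ even) and $\psi^*_{u_1}$ commute with $\nh$. The operator
$\Omega=\sum_h\psi_h\T\psi^*_h$ on $\F\T\F$ is a sum over dual bases, so it commutes
with $\nh$ as well. It remains to observe that
$$
\psi_{f_j}w_j=w_{j+1},\qquad \psi^*_{u_1}w_j=T_0w_{j+2},\qquad
\Omega(w_j\T T_0w_{j+3})=w_{j+1}\T T_0w_{j+2}.
$$
The last equality holds because $f_j$ is the only basis vector which is occupied in
$T_0w_{j+3}$ and vacant in $w_j$.
\end{proof}

\subsection{The lower bound}
For an admissible label with $r\ge0$, define a vector of
$\F^{\T k_1}\T\bar\F^{\T(k_2-k_1)}$ by
\begin{equation}\label{vec}
v^\ve_{l,L,m}=w_\ve^{\T l}\T w_{\ve+1}^{\T(L-l)}\T w_{\ve+2}^{\T(k_1-L)}
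\T\bar w_0^{\T r}\T\bar w_1^{\T(k_2-k_1-r)} .
\end{equation}
Exactly $p$ of the first $k_1$ factors have an even index. If $r=-1$, then $p\ge1$. In
this case we define $v^\ve_{l,L,m}$ by taking the vector \eqref{vec} with $r=0$ and
replacing its last factor $w_j$ with even $j$ by $w_{j+1}$.

In either case exactly $m$ factors have an even index. By \eqref{Fg} and \eqref{Fb},
the vector $v^\ve_{l,L,m}$ satisfies \eqref{Mg} and \eqref{Mb}. Relations \eqref{Mk}
hold on the whole tensor product. Thus the series
$\tilde\chi^\ve_{l,L,m}=\ch(v^\ve_{l,L,m})$ satisfy
\begin{equation}\label{quot}
\tilde\chi^\ve_{l,L,m}\le\chi^\ve_{l,L,m}.
\end{equation}
They form a family by \eqref{FT} and \eqref{shift}.

\begin{prop}\label{lower}
The family $\tilde\chi$ is a supersolution.
\end{prop}

\begin{proof}
In each relation, let $v$ be the vector attached to the label on the left, and $v'$,
$v''$ the vectors attached to the first and the second label on the right. We identify
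vectors which differ by a non-zero scalar, by a permutation of factors, by $T_0$ in a
factor $\F$, or by $T_1$ in a factor $\bar\F$.

\eqref{R3}. By construction, $v=v'$.

\eqref{R2}. The vector $b_0^mv$ is obtained by applying $b_0$ to each factor with even
index. By \eqref{FT}, $T_2b_0^mv$ is obtained from $v$ by lowering all indices by one,
and so it is $v''$. If $m>0$, then $v'$ is obtained from $v$ by raising one even index
by one. Hence $v\go v'$, and $b_0^mv'=0$. Now use \eqref{low} and \eqref{shift}; for
$m=0$ only \eqref{shift} is needed.

\eqref{R1}. In case (a), $v=v''$. Let $l>0$. In case (c) with $L=k_1$ we have $v=v'$,
and the second term is zero since $m-l=-1$. In the remaining two cases the factors
from $\bar\F$ are all equal to $\bar w_1$, and the other factors are as follows:
\begin{align*}
\text{(b)}\quad&v=w_\ve^{\T l}\T w_{\ve+2}^{\T(k_1-l)},\\
&v'=w_\ve^{\T(l-1)}\T w_{\ve+2}^{\T(k_1-l+1)};\\
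\text{(c)}\quad&v=w_\ve^{\T l}\T w_{\ve+1}^{\T(L-l)}\T w_{\ve+2}^{\T(k_1-L-1)}
\T w_{\ve+3},\\
&v'=w_\ve^{\T(l-1)}\T w_{\ve+1}^{\T(L-l+1)}\T w_{\ve+2}^{\T(k_1-L)} .
\end{align*}
Lemma \ref{maps} gives $v\go v'$, and $g_\ve^lv'=0$. By \eqref{Fg}, $g_\ve^lv$ is
obtained from $v$ by replacing every $w_\ve$ by $w_{\ve+3}$, and so it is $v''$. We
conclude by \eqref{low}.
\end{proof}

\section{Uniqueness}

The next lemma is a shortened form of the argument in \cite{FFJMM}, Section 5. By the
degree we mean the total degree in $z_1,z_2$.

\begin{lem}\label{uniq}
Let $D$ be a subsolution with non-negative coefficients. If all monomials of
$D^1_{0,0,0}$ have positive degree, then $D=0$.
\end{lem}

\begin{proof}
Suppose $D\ne0$. By \eqref{per}, there is a least degree $\delta$ which occurs in the
family. Let $\bar D$ be the part of degree $\delta$. The last term of \eqref{R1} does
not contribute to this degree if $l>0$, nor does the last term of \eqref{R2} if $m>0$.

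Let $\ve$ be odd. If $r=-1$, we can lower $L$ by \eqref{R3}. If $r\ge0$ and $m>0$, we
can lower $m$ by \eqref{R2}. Otherwise $m=r=0$ and $l=L$, and unless $l=0$ we can
lower $l$ by \eqref{R1}. None of these steps decreases $\bar D$. Hence
$$
\bar D^\ve_{l,L,m}\le\bar D^\ve_{0,0,0}\qquad(\ve\text{ odd}).
$$
Let $\ve$ be even and $l>0$. If $r=-1$, we lower $l$ by \eqref{R1}. If $r\ge0$, then
$m\ge p\ge l>0$ and we lower $m$ by \eqref{R2}. When $l=0$ is reached, \eqref{R1} takes
us to $\ve+1$. Hence
$$
\bar D^\ve_{l,L,m}\le\bar D^{\ve+1}_{0,0,0}\qquad(\ve\text{ even}).
$$
It follows that $E=\bar D^1_{0,0,0}$ is non-zero, and so $\delta>0$. Relations
\eqref{R1} and \eqref{R2} for the label $(1;0,0,0)$ now give
$$
E\le\bar D^2_{0,k_1,0}\le E(qz_1,z_2),\qquad
E\le\bar D^0_{0,0,k_2}(z_1,qz_2)\le E(z_1,qz_2).
$$
Thus $E\le E(qz_1,qz_2)=q^\delta E$. This fails at the lowest power of $q$ in $E$.
\end{proof}

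\begin{cor}\label{iso}
For every admissible label, $M^\ve_{l,L,m}\simeq U(\nh)v^\ve_{l,L,m}$. The family
$\chi$ is a solution.
\end{cor}

\begin{proof}
By Propositions \ref{upper}, \ref{lower} and \eqref{quot}, Lemma \ref{uniq} applies to
$D=\chi-\tilde\chi$.
\end{proof}

\section{The bosonic formula}

By \eqref{fin}, each term of \eqref{B} is a Laurent polynomial divided by
$(z_1)_\infty(z_2)_\infty(z_1z_2)_\infty$ and by finitely many factors $1-q^n$ ($n>0$)
and $1-(q^nz)^{\pm1}$, where $z\in\{z_1,z_2,z_1z_2\}$. All these factors are
invertible in $\mathcal R$. So each term defines an element of $\mathcal R$, and the
identities of Lemma \ref{three} remain valid for these elements.

\begin{lem}\label{conv}
The sum \eqref{B} converges in $\mathcal R$ for all integers $\ve,l,L,m$. The series
$B^1_{0,0,0}$ is a power series in $z_1,z_2$ with constant term $1$.
\end{lem}

\begin{proof}
Let $\kappa(X;y)$ be one of the two factors $\kappa$ in a term of \eqref{B}. Then
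$y_i/y_1$ has positive degree for $i>1$. The inverse of each factor in the denominator
of \eqref{fin} is a power series. For $N=3$, the numerator $1-X_3/y_2$ is free of
$z_1,z_2$ if $X_3=\xi_2$. Otherwise we pair it with the factor $1-X_3/\xi_2$ of the
denominator, and the quotient is a power series. Hence $\kappa$ is a power series.
The factors $(q\xi_1/\xi_i)_{d_i}$ make it divisible by $\prod_{i>1}(y_i/y_1)^{d_i}$.
The exponents of $z_1,z_2$ are non-negative in $\theta$ and bounded in
$\prod(y_i/X_i)^{\mu_i}$. This proves convergence.

A constant term in $\kappa$ requires $d=0$. If $y_1=X_2$ or $y_1=X_3$, it is excluded
by the factor $(1-y_1/X_1)^{-1}$ or $(1-y_1/y_3)^{-1}$, respectively. For
$X=(y_1,y_3,y_2)$ the numerator vanishes. There remains
$\kappa(y;y)=\prod_{i>1}(y_i/y_1)_\infty^{-1}$.
\end{proof}

\begin{prop}\label{Bsol}
The series \eqref{B} satisfy \eqref{R1} and \eqref{R2} for all integers $\ve,l,L,m$,
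and \eqref{R3} whenever $\ve$ is odd and $m=L-l-1$. They vanish for the labels
\eqref{null}. In particular, $B$ is a solution.
\end{prop}

\begin{proof}
Property \eqref{per} holds because $Y_{j+2}=qY_j$ and $\omega$ depends only on the
ratios of its arguments.

To get \eqref{R1}, apply Lemma \ref{three} (i) to the inner sum. The new arguments are
$(x_1,Y_{\ve+1},Y_{\ve+2})$. Since $Y_1Y_2=x_2x_3$, the prefactor is
$$
(Y_\ve/x_1)^l=\gamma_\ve^l\,(x_3/Y_2)^{-(-1)^\ve l},
$$
and its last factor changes $m$ to $m-(-1)^\ve l$ in the outer $\omega$.

To get \eqref{R2}, apply Lemma \ref{three} (i) to the outer sum. It replaces $x_3$ by
$qx_3$, and $(Y_\ve,Y_{\ve+1})=(Y'_{\ve-1},Y'_\ve)$.

For \eqref{R3} we may take $\ve=1$. By Lemma \ref{three} (iii), the difference of the
inner sums for $L$ and $L-1$ has the form $Y_2^{L-l}S(Y_1,Y_2)$ with a symmetric $S$.
As $m=L-l-1$, we have $Y_2^{L-l}\omega_m^{k_2}=x_3^{L-l}\omega^{k_2}_{-1}$. The sum over
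$Y$ is therefore zero by Lemma \ref{three} (ii).

If $l=-1$, the inner sum vanishes by Lemma \ref{three} (ii). Let $m=-1$ and $p=0$. For
odd $\ve$ this means $L=l$, and \eqref{R3}, \eqref{R1} give
$$
B^\ve_{l,l,-1}=B^\ve_{l,l-1,-1}=B^\ve_{l-1,l-1,-1}=\dots=B^\ve_{-1,-1,-1}=0 .
$$
For even $\ve$ it means $l=0$, $L=k_1$, and \eqref{R1} gives
$B^\ve_{0,k_1,-1}=B^{\ve+1}_{k_1,k_1,-1}=0$.
\end{proof}

\begin{thm}\label{boson}
For every admissible label, $\ch M^\ve_{l,L,m}=B^\ve_{l,L,m}$.
\end{thm}

\begin{proof}
Both $\chi$ and $B$ are solutions. Replace every coefficient of $\chi-B$ by its
absolute value. The result is a subsolution, and it is zero by Lemmas \ref{conv} and
\ref{uniq}.
\end{proof}

\begin{rem}\label{dict}
The series $B^1_{l_1,l_3,l_2}$ and $B^0_{l_3,l_1,l_2}$ coincide term by term with
$(\psi_B)^{k_1,k_2}_{l_1,l_2,l_3}$ and $(\varphi_B)^{k_1,k_2}_{l_1,l_2,l_3}$ of
\cite{FFJMM}. Indeed, by \eqref{fin} the outer factor of \eqref{B} at
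$Y=(q^{-i}x_2,q^ix_3)$ and at $Y=(q^ix_3,q^{-i}x_2)$ equals, respectively,
$$
\frac{z_2^{ik_2}q^{i^2k_2-im}}{(q)_i(q^{2i}z_2)_\infty(q^{1-2i}z_2^{-1})_i},\qquad
\frac{z_2^{ik_2+m}q^{i^2k_2+im}}{(q)_i(q^{2i+1}z_2)_\infty(q^{-2i}z_2^{-1})_{i+1}} .
$$
The inner sum is their $(\chi_B)^{k_1}_{l,L}(Y_\ve/x_1,Y_{\ve+1}/Y_\ve)$. Their
summation indices $(m,n)$ are our $(d_2+d_3,d_3)$, and their cases $s=0,\dots,5$ are
\eqref{fin} for the orderings $123$, $213$, $231$, $321$, $312$, $132$ of $\xi$.
Finally, their regions $R_V^{k_1,k_2}$ and $\widetilde R_U^{k_1,k_2}$ consist of
admissible labels: in the first $r=l_1+l_2-l_3\in[0,k_2-k_1]$, and in the second
$r=l_1+l_2-l_3-k_1\in[-1,k_2-k_1]$.
\end{rem}

\section{The case of equal levels}

Let $k_1=k_2=k$. For $l_1,l_2\ge0$, $l_1+l_2\le k$, the principal subspace
$V^k_{l_1,l_2}$ is the $\nh$-submodule generated by the highest weight vector in the
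irreducible $\widehat{\mathfrak{sl}_3}$-module of highest weight
$(k-l_1-l_2)\Lambda_0+l_1\Lambda_1+l_2\Lambda_2$. In particular, $V^k=V^k_{0,0}$.

The space $\F$ is an integrable $\widehat{\mathfrak{sl}_3}$-module of level one, and
$w_1,w_2,w_3$ are highest weight vectors of weights $\Lambda_1,\Lambda_2,\Lambda_0$.
An integrable highest weight module is irreducible (\cite{K}, Corollary 10.4). Hence
the vector $w_1^{\T l_1}\T w_2^{\T l_2}\T w_3^{\T(k-l_1-l_2)}$ generates
$V^k_{l_1,l_2}$, and Corollary \ref{iso} gives
$$
V^k_{l_1,l_2}\simeq M^1_{l_1,l_1+l_2,l_2}=V^{k,k}_{l_1,l_2,l_1+l_2}.
$$

We use the terminating form of Rogers' sum (\cite{GR}, (II.21)):
\begin{equation}\label{rogers}
\sum_{i=0}^d\frac{1-aq^{2i}}{1-a}\,
\frac{(a)_i(b)_i(c)_i(q^{-d})_i}{(q)_i(aq/b)_i(aq/c)_i(aq^{d+1})_i}
\Bigl(\frac{aq^{d+1}}{bc}\Bigr)^i
=\frac{(aq)_d(aq/bc)_d}{(aq/b)_d(aq/c)_d}.
\end{equation}
In the rest of the section we write
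$\xi=(q^{-d_1}x_1,\,q^{d_1-d_2}x_2,\,q^{d_2}x_3)$.

\begin{thm}\label{equal}
We have
\begin{multline}\label{kk}
\ch V^k_{l_1,l_2}=\sum_{d_1,d_2\ge0}z_1^{kd_1}z_2^{kd_2}q^{k(d_1^2+d_2^2-d_1d_2)}
J_{d_1,d_2}(\xi_2/\xi_1,\xi_3/\xi_2)\\
\times\sum_X\frac{(x_2/X_2)^{l_1}(x_3/X_3)^{l_1+l_2}}{\prod_{1\le i<j\le3}(1-X_j/X_i)},
\end{multline}
where $X$ runs over the six permutations of $\xi$. The same sum with the factor
$1-X_3/x_3$ inserted equals $z_2^{l_2}\,(\ch U^{k,k}_{l_1+l_2,k-l_2,l_1})(z_1,qz_2)$.
\end{thm}

\begin{proof}
We show that $B^1_{l_1,l_1+l_2,l_2}$ equals the right hand side of \eqref{kk} for all
integers $l_1,l_2$. In a non-zero term of \eqref{B}, $X$ is a permutation of some $\xi$
with $d_1,d_2\ge0$, and $Y$ is a permutation of $(q^{-i}x_2,q^ix_3)$ with
$0\le i\le d_2$. Fix $X$. The product of the two factors $\theta$ is
$z_1^{d_1}z_2^{d_2}q^{d_1^2+d_2^2-d_1d_2}$. Since $Y_1Y_2=x_2x_3$, the other monomials
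combine to $(x_2/X_2)^{l_1}(x_3/X_3)^{l_1+l_2}$. It remains to sum the product of the
two factors $\kappa$ over $Y$.

By \eqref{fin}, the order of $Y_1,Y_2$ matters only in $(1-X_3/Y_1)/(1-Y_2/Y_1)$, and
the two values of this fraction add up to $1$. Put
$$
\Phi(y)=\prod_{s=1}^3(q\xi_s/y)_\infty,\qquad
\Delta=\Phi(\xi_1)\Phi(\xi_2)\Phi(\xi_3)/(q)_\infty .
$$
Apart from the denominator shown in \eqref{kk}, we are left with $S/\Delta$, where
$$
S=\sum_{i=0}^{d_2}\frac{\Phi(q^{-i}x_2)\,\Phi(q^ix_3)}
{(q)_i(q^{2i+1}z_2)_\infty(q^{1-2i}z_2^{-1})_i}.
$$
To evaluate $S$, keep $\xi_3=q^{d_2}x_3$ and $\xi_1\xi_2\xi_3=x_1x_2x_3$, but let
$\xi_1$ be generic. Using $(q^{1-i}/y)_i=(-y)^{-i}q^{-i(i-1)/2}(y)_i$, we get
$$
S=\frac{\Phi(x_2)\Phi(x_3)}{(qz_2)_\infty}
\sum_{i=0}^{d_2}\frac{1-z_2q^{2i}}{1-z_2}\,\frac{(z_2)_i}{(q)_i}
\prod_{s=1}^3\frac{(x_3/\xi_s)_i}{(q\xi_s/x_2)_i}\cdot(qx_1/x_3)^i .
$$
The sum is \eqref{rogers} with $a=z_2$, $b=x_3/\xi_1$, $c=x_3/\xi_2$, $d=d_2$. Therefore
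$$
S=\Phi(x_3)\,(qx_1/\xi_1)_\infty(qx_1/\xi_2)_\infty(qx_1/\xi_3)_{d_2},
$$
and by continuity this holds for $\xi_1=q^{-d_1}x_1$. Dividing by $\Delta$, we obtain
$$
\frac S\Delta=\frac{(q^{d_1+1}\xi_1/\xi_3)_{d_2}}
{(q)_{d_1}(q\xi_1/\xi_2)_{d_1}\prod_{s=1}^3(q\xi_s/\xi_3)_{d_2}
\prod_{i<j}(q\xi_j/\xi_i)_\infty}
=J_{d_1,d_2}(\xi_2/\xi_1,\xi_3/\xi_2).
$$
Together with Theorem \ref{boson}, this proves \eqref{kk}. The second statement follows
from the equality
$$
B^1_{l_1,l_1+l_2,l_2}-B^1_{l_1,l_1+l_2-1,l_2-1}
=z_2^{l_2}B^0_{l_1,l_1+l_2,k-l_2}(z_1,qz_2),
$$
which is a combination of \eqref{R2} and \eqref{R3}.
\end{proof}

Theorem \ref{equal} is Theorem 7.3 of \cite{FFJMM}, with the six terms written as a sum
over permutations and, in the second formula, with the summation indices shifted. For
$l_1=l_2=0$ the sum over $X$ equals $1$ by the Vandermonde determinant formula. This
gives our last statement.

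\begin{cor}
The character of $V^k$ is given by \eqref{VK}.
\end{cor}

\begin{thebibliography}{FJLMM2}

\bibitem[AKS]{AKS}
E.~Ardonne, R.~Kedem and M.~Stone, {\it Fermionic characters and arbitrary
highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules},
Comm. Math. Phys. {\bf 264} (2006), 427--464.

\bibitem[CLM]{CLM}
S.~Capparelli, J.~Lepowsky and A.~Milas, {\it The Rogers--Selberg recursions, the
Gordon--Andrews identities and intertwining operators},
Ramanujan J. {\bf 12} (2006), 379--397.

\bibitem[FFJMM]{FFJMM}
B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, {\it Principal
$\widehat{\mathfrak{sl}_3}$ subspaces and quantum Toda Hamiltonian},
Adv. Stud. Pure Math. {\bf 54} (2009), 109--166; arXiv:0707.1635.

\bibitem[FJLMM1]{FJLMM1}
B.~Feigin, M.~Jimbo, S.~Loktev, T.~Miwa and E.~Mukhin, {\it Bosonic formulas for
$(k,l)$-admissible partitions}, arXiv:math/0107054.

\bibitem[FJLMM2]{FJLMM2}
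B.~Feigin, M.~Jimbo, S.~Loktev, T.~Miwa and E.~Mukhin, {\it Addendum to `Bosonic
formulas for $(k,l)$-admissible partitions'}, arXiv:math/0112104.

\bibitem[FJM]{FJM}
B.~Feigin, M.~Jimbo and T.~Miwa, {\it Gelfand--Zetlin basis, Whittaker vectors and a
bosonic formula for the $\mathfrak{sl}_{n+1}$ principal subspace},
Publ. RIMS {\bf 47} (2011), 535--551.

\bibitem[FL]{FL}
B.~Feigin and S.~Loktev, {\it On finitization of the Gordon identities},
Funct. Anal. Appl. {\bf 35} (2001), 44--51.

\bibitem[FS]{FS}
B.~Feigin and A.~Stoyanovsky, {\it Functional models for the representations of current
algebras and the semi-infinite Schubert cells},
Funct. Anal. Appl. {\bf 28} (1994), 55--72; see also arXiv:hep-th/9308079.

\bibitem[G]{G}
G.~Georgiev, {\it Combinatorial constructions of modules for infinite-dimensional Lie
algebras, I. Principal subspace}, J. Pure Appl. Algebra {\bf 112} (1996), 247--286.

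\bibitem[GR]{GR}
G.~Gasper and M.~Rahman, {\it Basic hypergeometric series}, 2nd ed.,
Cambridge University Press, 2004.

\bibitem[K]{K}
V.~Kac, {\it Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[KR]{KR}
V.~Kac and A.~Raina, {\it Bombay lectures on highest weight representations of infinite
dimensional Lie algebras}, World Scientific, 1987.

\bibitem[M]{M}
I.~Makhlin, {\it Characters of Feigin--Stoyanovsky subspaces and Brion's theorem},
arXiv:1402.5506.

\bibitem[P]{P}
M.~Primc, {\it $(k,r)$-admissible configurations and intertwining operators},
arXiv:math/0512491.

\bibitem[W]{W}
S.~O.~Warnaar, {\it An $\mathrm A_2$ Bailey tree and $\mathrm A_2^{(1)}$
Rogers--Ramanujan-type identities}, arXiv:2303.09069.

\end{thebibliography}
\end{document}
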